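\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\pa}{\partial}
\newcommand{\Oi}{{\Omega_-}}
\newcommand{\Oe}{{\Omega_+}}
\newcommand{\nT}{\nabla_\Gamma}
\newcommand{\nS}{\nabla_\Sigma}
\newcommand{\dn}{\partial_n}
\newcommand{\N}[1]{\|#1\|}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Short proofs of sharp Helmholtz estimates]{Short proofs of sharp
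high-frequency estimates for the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs, at full strength, of the three main estimates of Baskin,
Spence, and Wunsch for the Helmholtz equation in $\RR^d$, $d=2,3$. These bound
the exterior Dirichlet-to-Neumann map, the exterior Neumann-to-Dirichlet map,
and the solution of the interior impedance problem. Tataru's trace theorems and
the Bardos--Lebeau--Rauch theorem are replaced by two integrations by parts. The
classical nontrapping resolvent estimate is still used for the exterior
problems, but only through its statement. The impedance estimate uses no
microlocal result.
\end{abstract}

\maketitle

\section{Introduction}

Baskin, Spence, and Wunsch \cite{BSW} determined how three solution operators
for the Helmholtz equation
\begin{equation}\label{eq:H}
\Delta u+k^2u=-f
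\end{equation}
depend on the real wavenumber $k$:
\begin{enumerate}
\item[(i)] the \emph{Dirichlet-to-Neumann (DtN)} map outside a nontrapping
obstacle;
\item[(ii)] the \emph{Neumann-to-Dirichlet (NtD)} map outside such an obstacle;
\item[(iii)] the solution operator of the \emph{interior impedance problem
(IIP)} on an arbitrary smooth bounded domain.
\end{enumerate}
Their arguments for (ii) and (iii) pass through the wave equation and rest on
deep microlocal theorems about it. In this paper all three results are proved at
fixed frequency by choosing suitable test functions.

\subsection{Statement of the main results}

Let $d=2$ or $3$. Let $\Oi\subset\RR^d$ be a bounded Lipschitz open set with
boundary $\Gamma$ and outward normal $n$, and assume that
$\Oe:=\RR^d\setminus\overline{\Oi}$ is connected. We write $\N{\cdot}_X$ for the
norm of $L^2(X)$ and $\nT$ for the surface gradient, and we omit trace operators.
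A solution of \eqref{eq:H} in $\Oe$ is \emph{outgoing} if it is $H^1$ on bounded
subsets of $\Oe$ and $\pa_ru-\ri ku=o(r^{-(d-1)/2})$ uniformly as
$r=|x|\to\infty$. The constants implied by $\lesssim$ may depend on the domain
and on the quantities $k_0$, $a$, $b$ below, but not on $k$ or on the solution.

\begin{definition}[Classes of obstacles]\label{def:geom}
{\rm(a)} $\Oe$ is \emph{nontrapping} if $\Gamma$ is $C^\infty$ and, for every
ball, the generalized billiard trajectories \cite{MS} starting in that ball
leave it within a uniformly bounded time.

{\rm(b)} A polygon $\Oi\subset\RR^2$ is a \emph{nontrapping polygon} if no line
contains three of its vertices and the trajectories that avoid the vertices
escape as in {\rm(a)}; see \cite[\S5]{BW}.

{\rm(c)} $\Oi$ is \emph{star-shaped} if $x\cdot n\geq0$ almost everywhere on
$\Gamma$.
\end{definition}

\begin{theorem}[The DtN map]\label{thm:DtN}
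Assume {\rm(a)}, {\rm(b)}, or {\rm(c)}, and let $|k|\geq k_0>0$. Every outgoing
solution of $\Delta u+k^2u=0$ in $\Oe$ satisfies
\begin{equation}\label{eq:DtN1}
\N{\dn u}_{H^{-1/2}(\Gamma)}\lesssim|k|\,\N{u}_{H^{1/2}(\Gamma)}.
\end{equation}
If $u|_\Gamma\in H^1(\Gamma)$, then $\dn u\in L^2(\Gamma)$ and
\begin{equation}\label{eq:DtN2}
\N{\dn u}_\Gamma\lesssim\N{\nT u}_\Gamma+|k|\,\N{u}_\Gamma.
\end{equation}
\end{theorem}

\begin{theorem}[The NtD map]\label{thm:NtD}
Assume {\rm(a)}, and let $|k|\geq k_0>0$. Put $\beta=2/3$ if all principal
curvatures of $\Gamma$ are strictly positive, and $\beta=1/3$ if not. Every
outgoing solution of $\Delta u+k^2u=0$ in $\Oe$ satisfies
\begin{equation}\label{eq:NtD1}
\N{u}_{H^{1/2}(\Gamma)}\lesssim|k|^{1-\beta}\N{\dn u}_{H^{-1/2}(\Gamma)}.
\end{equation}
If $\dn u\in L^2(\Gamma)$, then $u|_\Gamma\in H^1(\Gamma)$ and
\begin{equation}\label{eq:NtD2}
\N{\nT u}_\Gamma+|k|\,\N{u}_\Gamma\lesssim|k|^{1-\beta}\N{\dn u}_\Gamma.
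\end{equation}
\end{theorem}

For the IIP the domain is called $\Omega$, again with boundary $\Gamma$ and
outward normal $n$. Its complement need not be connected.

\begin{assumption}[The impedance]\label{ass:eta}
$\eta=ak+\ri b$ with $a,b\in C^\infty(\Gamma;\RR)$, where $b\geq0$ and $a$ is
either positive everywhere or negative everywhere.
\end{assumption}

\begin{theorem}[The IIP]\label{thm:IIP}
Let $\Omega$ be a bounded $C^\infty$ open set, let $\eta$ satisfy
Assumption~\ref{ass:eta}, and let $k\in\RR$. If $f\in L^2(\Omega)$,
$g\in L^2(\Gamma)$, and $u\in H^1(\Omega)$ solves
\[
\Delta u+k^2u=-f\ \text{ in }\Omega,\qquad \dn u-\ri\eta u=g\ \text{ on }\Gamma,
\]
then
\begin{equation}\label{eq:IIP}
\N{\nabla u}_\Omega+|k|\,\N{u}_\Omega+\N{\nT u}_\Gamma+|k|\,\N{u}_\Gamma
\lesssim\N{f}_\Omega+\N{g}_\Gamma.
\end{equation}
If $b>0$ everywhere, then $|k|$ can be replaced by $1+|k|$ in \eqref{eq:IIP}.
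\end{theorem}

These statements are Theorem 1.4, Theorem 1.5, and Theorem 1.8 together with
Corollary 1.9 of \cite{BSW}. Sharpness is discussed there. The inf-sup bound, the
$H^2$ bound, and the pole-free strip of \cite{BSW} are deduced in that paper from
\eqref{eq:IIP} by short arguments, which we do not repeat.

\subsection{Discussion of previous proofs and related work}

For domains star-shaped with respect to a ball, \eqref{eq:DtN2} goes back to
Morawetz and Ludwig \cite{ML}, and the interior part of \eqref{eq:IIP} to Melenk
\cite{Me} and Cummings and Feng \cite{CF}. All of these use the multiplier
$x\cdot\nabla u$. Bounds in the general case, with a loss of powers of $k$, were
proved in \cite{LV,Sp}.

In \cite{BSW}, Theorem~\ref{thm:DtN} is obtained by solving an auxiliary problem
with absorption and correcting the result with the resolvent; the same method is
used in \cite[Lemma 4.2]{CSGS}. Theorem~\ref{thm:NtD} is obtained from several
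trace theorems of Tataru \cite{Ta}, combined with a new pass through Vainberg's
parametrix construction. Theorem~\ref{thm:IIP} is obtained by Fourier
transforming the energy decay theorem of Bardos, Lebeau, and Rauch \cite{BLR}.
For later bounds on NtD and impedance maps by semiclassical methods, see
\cite{GMS}.

Our arguments owe their ideas to the following sources.
\begin{itemize}
\item Dualizing a Rellich estimate, as in \S\ref{sec:DtN}, is the transposition
method of Lasiecka, Lions, and Triggiani \cite{LLT}, here at fixed frequency.
\item Lasiecka and Triggiani \cite{LT} removed star-shapedness from the
multiplier method for the damped wave equation by estimating the tangential
gradient on the boundary. We follow that plan in \S\ref{sec:IIP}. Their
tangential estimate is proved with pseudodifferential operators.
\item The inequality \eqref{eq:trace1} below is a time-harmonic form of Tataru's
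estimate. Barnett, Hassell, and Tacy \cite{BHT} proved it without microlocal
analysis for Neumann eigenfunctions and quasimodes, using an energy functional on
parallel surfaces. They also used spectral weights in the boundary Laplacian,
handled by the Helffer--Sj\"ostrand formula. Theirs is the closest work to
Lemma~\ref{lem:trace}.
\item Complex scaling up to the boundary of a strictly convex obstacle, and the
resulting Airy operator, come from the work on resonances of Sj\"ostrand and
Zworski \cite{SZ} and Harg\'e and Lebeau \cite{HL}. Jin \cite{Jin} treats Neumann
and Robin conditions, using an FBI transform on the boundary. The continuation of
the fundamental solution along the normals of a convex body appears in the theory
of perfectly matched layers \cite{LS}.
\end{itemize}

\subsection{The main ideas of the proofs}

Theorem~\ref{thm:DtN} needs no auxiliary problem with absorption: it follows
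from the resolvent estimate by one application of Green's reciprocity formula.

The main new step is the proof of Lemma~\ref{lem:trace}. We test the equation
against boundary eigenfunctions multiplied by decaying exponentials in the normal
variable. The rates of decay are at least $k^{2/3}$, which is just enough to
treat the curvature of $\Gamma$ as an error. No operator is commuted with a
spectral cutoff. The one resulting inequality gives both Tataru's exponent $1/3$
and the tangential estimate needed for the IIP.

For the exponent $2/3$ we rotate the normal variable into the complex plane and
test the equation against $\overline u$ times a linear complex weight. The weight
gives all three principal terms imaginary parts of the same sign, so no
phase-space localization is needed.

Apart from standard facts about elliptic equations and convex surfaces, the only
result we quote is the classical resolvent estimate, Theorem~\ref{thm:res}. It is
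an input to \cite{BSW} as well, it predates that paper, and it says nothing about
boundary values. We do not reprove it. It is not used for
Theorem~\ref{thm:IIP}.

\subsection{Application to integral equations}

Let $S_k$ and $K_k'$ be the single-layer and adjoint double-layer operators on
$\Gamma$, and let $A'_{k,\eta}:=\frac12I+K_k'-\ri\eta S_k$ be the combined-field
operator. We recover \cite[Theorem 1.13]{BSW}.

\begin{corollary}
If $\Oe$ is nontrapping, $\eta$ satisfies Assumption~\ref{ass:eta}, and
$|k|\geq k_0>0$, then
$\N{(A'_{k,\eta})^{-1}}_{L^2(\Gamma)\to L^2(\Gamma)}\lesssim1$.
\end{corollary}

\begin{proof}
Let $u$ be the single-layer potential of $\varphi\in L^2(\Gamma)$. By the jump
relations, $u$ has the same trace from both sides, $\varphi=\dn^-u-\dn^+u$, and
$\dn^-u-\ri\eta u=A'_{k,\eta}\varphi=:g$. Theorem~\ref{thm:DtN} in $\Oe$,
followed by Theorem~\ref{thm:IIP} in $\Oi$, gives
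\[
\N{\varphi}_\Gamma\lesssim\N{g}_\Gamma+\N{\nT u}_\Gamma+|k|\,\N{u}_\Gamma
\lesssim\N{g}_\Gamma.
\]
Since $A'_{k,\eta}-\frac12I$ is compact, $A'_{k,\eta}$ is also onto.
\end{proof}

\section{Notation and preliminaries}

Complex conjugation changes $k$ to $-k$ in both the radiation condition and the
impedance condition, so from now on $k\geq0$.

Fix $R$ with $\overline{\Oi}\subset B_R:=\{|x|<R\}$ and put
$\Omega_R:=\Oe\cap B_R$. The letter $D$ stands for either $\Omega$ or $\Omega_R$,
and $\nu=\pm n$ is the normal on $\Gamma$ pointing out of $D$. If $u\in H^1(D)$
solves \eqref{eq:H} with $f\in L^2(D)$, we set
\[
N(u):=\N{\nabla u}_D+k\N{u}_D+\N{f}_D.
\]
When $D=\Omega_R$, all test functions and vector fields vanish near $\pa B_R$.
Green's identity then reads
\begin{equation}\label{eq:Green}
\int_D\big(\nabla u\cdot\nabla\overline\phi-k^2u\overline\phi-f\overline\phi\big)
=\int_\Gamma\pa_\nu u\,\overline\phi,\qquad\phi\in H^1(D).
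\end{equation}

\subsection{The Rellich identity}

We use the following qualitative regularity theorem of Ne\v{c}as, which does not
involve $k$. On a bounded Lipschitz domain, let $u\in H^1$ and $\Delta u\in L^2$.
Then the trace of $u$ is in $H^1$ of the boundary if and only if its normal
derivative is in $L^2$ \cite[Theorem 4.24]{Mc}. In that case $u$ is a limit in
$H^1$ of functions smooth up to the boundary whose Laplacians, tangential
gradients, and normal derivatives converge in $L^2$ \cite[Appendix A]{MoSp}. For
$D=\Omega_R$ we apply this after cutting $u$ off near $\pa B_R$.

For such $u$ and a smooth real vector field $Z$, we may therefore apply the
divergence theorem to
$2\Re\big((Z\cdot\nabla\overline u)\nabla u\big)+(k^2|u|^2-|\nabla u|^2)Z$. This
gives Rellich's identity
\begin{multline}\label{eq:Rellich}
\int_\Gamma(Z\cdot\nu)\big(|\pa_\nu u|^2+k^2|u|^2-|\nT u|^2\big)
+2\Re\big(\pa_\nu u\;Z\cdot\nT\overline u\big)\\
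=\int_D2\Re\sum_{i,j}\pa_iZ_j\,\pa_iu\,\pa_j\overline u
+(\dive Z)\big(k^2|u|^2-|\nabla u|^2\big)-2\Re\big(f\,Z\cdot\nabla\overline u\big).
\end{multline}
The right side is $O(N(u)^2)$, uniformly in $k\geq0$. A partition of unity gives
a field with $Z\cdot\nu\geq c>0$ on $\Gamma$, and then Young's inequality yields
\begin{align}
\N{\dn u}_\Gamma&\lesssim\N{\nT u}_\Gamma+N(u),\label{eq:R1}\\
\N{\nT u}_\Gamma&\lesssim\N{\dn u}_\Gamma+k\N{u}_\Gamma+N(u).\label{eq:R2}
\end{align}
If $\Gamma$ is smooth we can take $Z=\nu$ on $\Gamma$, which gives
\begin{equation}\label{eq:R3}
k^2\N{u}_\Gamma^2-\N{\nT u}_\Gamma^2\leq CN(u)^2.
\end{equation}

\subsection{A preparatory result for Theorems \ref{thm:NtD} and \ref{thm:IIP}}

The next lemma assumes no boundary condition and nothing about the shape of
$\Gamma$.

\begin{lemma}[Trace estimates]\label{lem:trace}
Let $\Gamma$ be smooth and $k\geq k_0>0$. Let $u\in H^1(D)$ solve \eqref{eq:H}
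with $f\in L^2(D)$ and $\dn u\in L^2(\Gamma)$. Then
\begin{equation}\label{eq:trace1}
k^{2/3}\N{u}_\Gamma\lesssim\N{\dn u}_\Gamma+N(u).
\end{equation}
Moreover, for every $M\geq2$,
\begin{equation}\label{eq:trace2}
\N{\nT u}_\Gamma^2\leq M^2k^2\N{u}_\Gamma^2+8\N{\dn u}_\Gamma^2+CM^{-1}N(u)^2,
\end{equation}
where $C$ depends only on $D$ and $k_0$.
\end{lemma}

\begin{proof}
Use collar coordinates $x=y-s\nu(y)$, with $y\in\Gamma$ and $0\leq s\leq\delta$.
In these coordinates
\[
dx=J\,ds\,dy,\qquad
\nabla u\cdot\nabla\overline\phi
=\pa_su\,\pa_s\overline\phi+G\nT u\cdot\nT\overline\phi,
\]
where $J>0$ and the matrix $G$ are smooth, and $J=1$, $G=I$ at $s=0$.
Multiplying $u$ by a fixed cutoff that equals $1$ near $\Gamma$ preserves its
boundary data and increases $N(u)$ by at most a constant factor. So we may assume
that $u$ is supported in $\{s<\delta\}$, and regard it as a function on the
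cylinder $Q:=(0,\infty)\times\Gamma$ with measure $ds\,dy$.

Apply \eqref{eq:Green} with the test function $\phi/J$. The terms containing $f$
or a derivative of $J$ are $O(N(u)\N{\phi}_Q)$, and $G-I=O(s)$. Hence
\begin{equation}\label{eq:flat}
\bigg|\int_Q\big(\pa_su\,\pa_s\overline\phi+\nT u\cdot\nT\overline\phi
-k^2u\overline\phi\big)-\int_\Gamma\pa_\nu u\,\overline\phi\,\bigg|
\lesssim N(u)\big(\N{\phi}_Q+\N{s\nT\phi}_Q\big).
\end{equation}

Let $(e_j)$ be an orthonormal basis of $L^2(\Gamma)$ with
$-\Delta_\Gamma e_j=\mu_j^2e_j$, $\mu_j\geq0$. Let $u_j$ and $p_j$ be the
coefficients of $u|_\Gamma$ and $\pa_\nu u$ in this basis. Define
\[
\cI:=\{j:\mu_j^2\geq k^2-k^{4/3}\},\qquad
\sigma_j:=\big(\mu_j^2-k^2+2k^{4/3}\big)^{1/2}\geq k^{2/3}\quad(j\in\cI),
\]
and take for $\phi$ a finite sum
\[
\phi(s,y)=\sum_{j\in\cI}c_j\,\re^{-\sigma_js}e_j(y).
\]
Then $(\pa_s^2+\Delta_\Gamma+k^2)\phi=2k^{4/3}\phi$. After an integration by
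parts, the expression inside the absolute value in \eqref{eq:flat} becomes
\[
\sum\overline{c_j}\,(\sigma_ju_j-p_j)-2k^{4/3}\int_Qu\overline\phi ,
\]
and the last term is $O(k^{1/3}N(u)\N{\phi}_Q)$. By orthogonality, and since
$\mu_j^2\leq\sigma_j^2+k^2\leq(1+k^{2/3})\sigma_j^2$,
\[
\N{\phi}_Q^2=\sum\frac{|c_j|^2}{2\sigma_j},\qquad
\N{s\nT\phi}_Q^2=\sum\frac{\mu_j^2|c_j|^2}{4\sigma_j^3}
\lesssim k^{2/3}\N{\phi}_Q^2.
\]
Thus \eqref{eq:flat} gives
\[
\Big|\sum\overline{c_j}\,(\sigma_ju_j-p_j)\Big|
\lesssim k^{1/3}N(u)\Big(\sum|c_j|^2/\sigma_j\Big)^{1/2}.
\]
Choosing $c_j=\sigma_j(\sigma_ju_j-p_j)$ on larger and larger finite subsets of
$\cI$, we obtain
$\sum_{\cI}\sigma_j|\sigma_ju_j-p_j|^2\lesssim k^{2/3}N(u)^2$. Therefore, for
every $m>0$,
\begin{equation}\label{eq:key}
\sum_{j\in\cI,\ \sigma_j\geq m}\sigma_j^2|u_j|^2
\leq2\N{\dn u}_\Gamma^2+\frac{Ck^{2/3}}{m}N(u)^2.
\end{equation}

To prove \eqref{eq:trace1}, take $m=k^{2/3}$ and add \eqref{eq:R3}, whose left
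side is $\sum_j(k^2-\mu_j^2)|u_j|^2$. The total coefficient of $|u_j|^2$ is
$2k^{4/3}$ if $j\in\cI$, and exceeds $k^{4/3}$ if $j\notin\cI$.

To prove \eqref{eq:trace2}, split $\N{\nT u}_\Gamma^2=\sum_j\mu_j^2|u_j|^2$ at
$\mu_j=Mk$. The lower part is at most $M^2k^2\N{u}_\Gamma^2$. In the upper part
$j\in\cI$ and $\sigma_j\geq\mu_j/2\geq Mk/2$, so \eqref{eq:key} applies with
$m=Mk/2$.
\end{proof}

\section{The exterior Dirichlet-to-Neumann map}\label{sec:DtN}

In this section and the next, $D=\Omega_R$ and $k\geq k_0>0$. The following
estimate holds for every choice of the radius $R$.

\begin{theorem}[Classical resolvent estimate]\label{thm:res}
Let $f\in L^2(\Oe)$ vanish outside $B_{R+1}$, and let $v$ be outgoing with
$\Delta v+k^2v=-f$. Suppose either that $v=0$ on $\Gamma$ and one of
{\rm(a)}--{\rm(c)} holds, or that $\dn v=0$ on $\Gamma$ and {\rm(a)} holds. Then
$N(v)\lesssim\N{f}_{\Oe}$.
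\end{theorem}

Case (a) is due to Vainberg \cite{Va} and Melrose and Sj\"ostrand \cite{MS}, case
(b) is \cite[Corollary 3]{BW}, and case (c) is \cite[Lemma 3.8]{CM}.

We need two standard consequences of Green's identity. Let $u$ be an outgoing
solution of $\Delta u+k^2u=0$ with $\dn u\in L^2(\Gamma)$. First, take
$\phi=\chi^2u$ in Green's identity on $\Oe$, where $\chi\in C_c^\infty(B_{R+1})$
is real and equals $1$ on $B_R$. This gives
\begin{equation}\label{eq:Cacc}
N(u)\lesssim k\N{u}_{\Omega_{R+1}}+\big(\N{u}_\Gamma\N{\dn u}_\Gamma\big)^{1/2}.
\end{equation}
Second, if $v$ is outgoing and $\Delta v+k^2v=-f$ with $f\in L^2(\Oe)$ of bounded
support, then
\begin{equation}\label{eq:recip}
\int_{\Oe}uf=\int_\Gamma\big(u\,\dn v-v\,\dn u\big),
\end{equation}
because the radiation condition makes the term at infinity vanish.

\begin{proof}[Proof of Theorem \ref{thm:DtN}]
Suppose that $u|_\Gamma\in H^1(\Gamma)$, so that $\dn u\in L^2(\Gamma)$. Let $f$
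equal $\overline u$ on $\Omega_{R+1}$ and $0$ elsewhere, and let $v$ be the
outgoing solution of $\Delta v+k^2v=-f$ with $v=0$ on $\Gamma$. By \eqref{eq:R1}
and Theorem~\ref{thm:res}, $\N{\dn v}_\Gamma\lesssim\N{u}_{\Omega_{R+1}}$. So
\eqref{eq:recip} gives
\[
\N{u}_{\Omega_{R+1}}^2=\int_\Gamma u\,\dn v
\lesssim\N{u}_\Gamma\N{u}_{\Omega_{R+1}},
\]
that is, $\N{u}_{\Omega_{R+1}}\lesssim\N{u}_\Gamma$. Now \eqref{eq:R1} and
\eqref{eq:Cacc} give
\[
\N{\dn u}_\Gamma\lesssim\N{\nT u}_\Gamma+k\N{u}_\Gamma
+\big(\N{u}_\Gamma\N{\dn u}_\Gamma\big)^{1/2},
\]
and \eqref{eq:DtN2} follows from Young's inequality.

In particular the DtN map has norm $O(k)$ from $H^1(\Gamma)$ to $L^2(\Gamma)$. By
\eqref{eq:recip} with $f=0$ it is its own transpose, so it also has norm $O(k)$
from $L^2(\Gamma)$ to $H^{-1}(\Gamma)$. Interpolation gives \eqref{eq:DtN1}.
\end{proof}

\section{The exterior Neumann-to-Dirichlet map}\label{sec:NtD}

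We first treat convex obstacles, for which we prove a coercivity estimate.

\begin{lemma}[Coercivity outside a convex obstacle]\label{lem:convex}
Let $\Oi$ be convex, with smooth boundary and strictly positive principal
curvatures. There is a $k_1$ such that, for $k\geq k_1$, every outgoing solution
of $\Delta u+k^2u=0$ with $\dn u\in L^2(\Gamma)$ satisfies
\begin{equation}\label{eq:coercive}
k^{2/3}\N{u}_\Gamma^2\lesssim\bigg|\int_\Gamma\dn u\,\overline u\,\bigg|.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:coercive} on the parallel surface
$\Sigma:=\{q+\eps n(q):q\in\Gamma\}$, with $k_1$ and the constant independent of
$\eps\in(0,1]$. Indeed, as $\eps\to0$ we have $\N{u}_\Sigma\to\N{u}_\Gamma$,
while the integrals of $\dn u\,\overline u$ over $\Sigma$ and $\Gamma$ differ by
the integral of $|\nabla u|^2-k^2|u|^2$ over the shell between them.

Let $W=dn$ be the shape operator of $\Sigma$, with eigenvalues $\kappa_j$. Both
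$W$ and $\nS W$ are bounded uniformly in $\eps$, and $\kappa_j\geq\kappa$ for a
constant $\kappa>0$ independent of $\eps$. For $y\in\Sigma$ and $z\geq0$, write
$u(z,y)$ for $u(y+zn(y))$. With $J:=\det(I+zW)$ and $G:=(I+zW)^{-2}$, the
Helmholtz equation is
\begin{equation}\label{eq:normal}
u_{zz}+\dive_\Sigma(G\nS u)+k^2u+\frac{J_z}{J}\,u_z
+\frac{G\nS J}{J}\cdot\nS u=0.
\end{equation}

\emph{Step 1: continuation to complex $z$.} Let $\Phi(\rho)$ be
$\frac{\ri}{4}H_0^{(1)}(k\rho)$ if $d=2$, and $\re^{\ri k\rho}/(4\pi\rho)$ if
$d=3$. Green's representation formula is
\[
u(z,y)=\int_\Gamma\Big(u(q)\,\frac{\Phi'(\rho)}{\rho}\,
n(q)\cdot\big(q-y-zn(y)\big)-\dn u(q)\,\Phi(\rho)\Big)\,dq,
\]
where
\[
\rho^2=z^2+2hz+|y-q|^2,\qquad h:=n(y)\cdot(y-q).
\]
By convexity, $h\geq\eps$. Let $\Re z>-\eps$. If $z$ is real, then
$\rho^2\geq(z+h)^2>0$. If not, then $\Im\rho^2=2(\Re z+h)\Im z\neq0$. So the
principal square root $\rho$ is holomorphic in $z$ and has positive real part,
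and the formula extends $u(z,y)$ to a smooth function that is holomorphic in $z$.
By the identity theorem, \eqref{eq:normal} holds for $\Re z\geq0$.

From now on put
\[
z=\re^{\ri\pi/4}t,\qquad U(t,y):=u(z,y),\qquad t\geq0.
\]
Since $\rho=z+O(1)$ as $t\to\infty$, the function $U$ and its derivatives decay
exponentially. This justifies the integrations by parts below.

\emph{Step 2: an energy identity.} On this ray $\pa_z^2=-\ri\pa_t^2$. Multiply
\eqref{eq:normal} by $w\overline U$, where $w:=1+\kappa z$, and integrate over
$Q:=(0,\infty)\times\Sigma$ with respect to $dt\,dy$. We get
\begin{multline}\label{eq:energy}
\int_Qw\big(\ri|U_t|^2-G\nS U\cdot\nS\overline U+k^2|U|^2\big)\\
=\re^{-\ri\pi/4}\int_\Sigma\dn u\,\overline u
-\int_Q\big(AU_t+B\cdot\nS U\big)\overline U,
\end{multline}
where $A:=\ri w_t+\re^{-\ri\pi/4}wJ_z/J$ and $B:=wG\nS J/J$. Both $|w|$ and
$|1+\kappa_jz|$ are comparable to $1+t$. Since
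$J_z/J=\tr\big((I+zW)^{-1}W\big)$ and $\nS J/J=z\tr\big((I+zW)^{-1}\nS W\big)$,
it follows that
\[
|A|\lesssim1,\qquad|B|\lesssim\frac{t}{(1+t)^2}.
\]

Now take imaginary parts in \eqref{eq:energy}. We have $\Im(\ri w)\geq1$ and
$\Im w=\kappa t/\sqrt2$. In an orthonormal frame of principal directions, $wG$ is
diagonal with entries $w(1+\kappa_jz)^{-2}$. Let
$\alpha_j:=\arg(1+\kappa_jz)\in[0,\pi/4)$. Since $0\leq\arg w\leq\alpha_j$, the
$j$th entry has argument in $(-\pi/2,-\alpha_j]$, and so
\[
-\Im\frac{w}{(1+\kappa_jz)^2}\geq\frac{|w|\sin\alpha_j}{|1+\kappa_jz|^2}
=\frac{|w|\,\kappa_jt}{\sqrt2\,|1+\kappa_jz|^3}\gtrsim\frac{t}{(1+t)^2}.
\]
By the Cauchy--Schwarz inequality, therefore,
\begin{equation}\label{eq:E}
E:=\int_Q\Big(|U_t|^2+\frac{t\,|\nS U|^2}{(1+t)^2}+k^2t|U|^2\Big)
\lesssim\bigg|\int_\Sigma\dn u\,\overline u\,\bigg|+E^{1/2}\N{U}_Q.
\end{equation}

\emph{Step 3: scaling.} For functions $\psi$ on the half-line,
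\[
k^{4/3}\int_0^\infty|\psi|^2\,dt+k^{2/3}|\psi(0)|^2
\lesssim\int_0^\infty\big(|\psi'|^2+k^2t|\psi|^2\big)\,dt.
\]
For $k=1$ this follows from
$\sup_{[0,1]}|\psi|^2\lesssim\int_1^2|\psi|^2+\int_0^2|\psi'|^2$, and the
substitution $t\mapsto k^{-2/3}t$ gives the general case. Hence
$k^{4/3}\N{U}_Q^2+k^{2/3}\N{u}_\Sigma^2\lesssim E$. The last term in \eqref{eq:E}
is thus $O(k^{-2/3}E)$ and can be absorbed when $k$ is large. This proves
\eqref{eq:coercive} on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NtD}]
Suppose that $\dn u\in L^2(\Gamma)$, so that $u|_\Gamma\in H^1(\Gamma)$. As
before, let $f$ equal $\overline u$ on $\Omega_{R+1}$ and $0$ elsewhere, but now
let $v$ be the outgoing solution of $\Delta v+k^2v=-f$ with $\dn v=0$. By
\eqref{eq:trace1} and Theorem~\ref{thm:res},
$\N{v}_\Gamma\lesssim k^{-2/3}\N{u}_{\Omega_{R+1}}$. So \eqref{eq:recip} gives
$\N{u}_{\Omega_{R+1}}\lesssim k^{-2/3}\N{\dn u}_\Gamma$. Applying
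\eqref{eq:trace1} and \eqref{eq:Cacc} to $u$, we find
\[
k^{2/3}\N{u}_\Gamma+N(u)\lesssim\N{\dn u}_\Gamma+N(u)
\lesssim k^{1/3}\N{\dn u}_\Gamma+\big(\N{u}_\Gamma\N{\dn u}_\Gamma\big)^{1/2}.
\]
By Young's inequality,
\begin{equation}\label{eq:third}
\N{u}_\Gamma\lesssim k^{-1/3}\N{\dn u}_\Gamma,\qquad
N(u)\lesssim k^{1/3}\N{\dn u}_\Gamma.
\end{equation}

If the principal curvatures are positive, each component of $\Gamma$ bounds a
convex body, by Hadamard's theorem or its planar version. There is only one
component, since otherwise the shortest segment joining two different components
would be a trapped trajectory. Lemma~\ref{lem:convex} then gives
$\N{u}_\Gamma\lesssim k^{-2/3}\N{\dn u}_\Gamma$ for $k\geq k_1$. For
$k_0\leq k\leq k_1$ the same bound follows from \eqref{eq:third}.

In both cases, therefore, $k\N{u}_\Gamma+N(u)\lesssim k^{1-\beta}\N{\dn u}_\Gamma$,
and \eqref{eq:R2} gives \eqref{eq:NtD2}. The NtD map is its own transpose by
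\eqref{eq:recip}, so \eqref{eq:NtD1} follows by interpolation as in
\S\ref{sec:DtN}.
\end{proof}

\section{The interior impedance problem}\label{sec:IIP}

In this section $D=\Omega$. We first show that any solution is controlled by its
Cauchy data, whatever the shape of the domain.

\begin{lemma}[Control by the Cauchy data]\label{lem:obs}
Let $\Omega$ be smooth and bounded, and let $k\geq k_0>0$. If $u\in H^1(\Omega)$
solves \eqref{eq:H} with $f\in L^2(\Omega)$ and $\dn u\in L^2(\Gamma)$, then
\[
N(u)\lesssim\N{f}_\Omega+\N{\dn u}_\Gamma+k\N{u}_\Gamma.
\]
\end{lemma}

\begin{proof}
Take $Z=x$ in \eqref{eq:Rellich}, and add $d-1$ times the real part of
\eqref{eq:Green} with $\phi=u$. The interior terms not containing $f$ add up to
$\N{\nabla u}_\Omega^2+k^2\N{u}_\Omega^2$. Hence
\[
N(u)^2\lesssim\N{f}_\Omega N(u)+\N{\dn u}_\Gamma^2+k^2\N{u}_\Gamma^2
+\N{\nT u}_\Gamma^2.
\]
Insert \eqref{eq:trace2}, fix $M$ large enough to absorb the term
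$CM^{-1}N(u)^2$, and apply Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IIP}]
Treating the finitely many components separately, we may assume that $\Omega$ is
connected. Put $F:=\N{f}_\Omega+\N{g}_\Gamma$. The boundary condition is
$\dn u=g+(\ri ka-b)u$, so $\dn u\in L^2(\Gamma)$, and \eqref{eq:Green} with
$\phi=u$ gives
\begin{equation}\label{eq:balance}
\N{\nabla u}_\Omega^2+\int_\Gamma(b-\ri ka)|u|^2
=k^2\N{u}_\Omega^2+\int_\Omega f\overline u+\int_\Gamma g\overline u.
\end{equation}
It is enough to show that
\begin{equation}\label{eq:goal}
N(u)+k\N{u}_\Gamma+\N{\dn u}_\Gamma\lesssim F,
\end{equation}
since \eqref{eq:R2} then bounds $\N{\nT u}_\Gamma$ as well.

\emph{The range $k\geq k_0$, for any fixed $k_0>0$.} Since $a$ has one sign, the
imaginary part of \eqref{eq:balance} gives
$k^2\N{u}_\Gamma^2\lesssim\N{f}_\Omega N(u)+\N{g}_\Gamma^2$. The boundary
condition gives $\N{\dn u}_\Gamma\lesssim\N{g}_\Gamma+k\N{u}_\Gamma$. By
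Lemma~\ref{lem:obs}, $N(u)^2\lesssim F^2+FN(u)$, and \eqref{eq:goal} follows. In
this range $k$ and $1+k$ are comparable.

\emph{The range $0\leq k\leq k_0$, for a small $k_0\leq1$.} The real and
imaginary parts of \eqref{eq:balance} give, with a constant independent of $k_0$,
\begin{equation}\label{eq:low}
\N{\nabla u}_\Omega^2+\int_\Gamma(b+k)|u|^2
\lesssim k^2\N{u}_\Omega^2+F\N{u}_{H^1(\Omega)}.
\end{equation}
If $b\not\equiv0$, the left side controls $\N{u}_{H^1(\Omega)}^2$, by the
Poincar\'e inequality with a boundary term. For small $k_0$ we conclude that
$\N{u}_{H^1(\Omega)}\lesssim F$. This proves \eqref{eq:goal}, and also the
version of \eqref{eq:IIP} with $1+k$ in place of $k$.

If $b\equiv0$, the left side of \eqref{eq:low} controls $k\N{u}_{H^1(\Omega)}^2$,
so $k\N{u}_{H^1(\Omega)}\lesssim F$ for small $k_0$. Hence
$k\N{u}_\Gamma+\N{\dn u}_\Gamma+\N{\Delta u}_\Omega\lesssim F$. Finally, take
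$\phi$ in \eqref{eq:Green} to be $u$ minus its mean value. The Poincar\'e
inequality gives $\N{\nabla u}_\Omega^2\lesssim F\N{\nabla u}_\Omega$, which
completes the proof of \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR} C.~Bardos, G.~Lebeau, and J.~Rauch, \emph{Sharp sufficient
conditions for the observation, control, and stabilization of waves from the
boundary}, SIAM J. Control Optim. 30 (1992), 1024--1065.

\bibitem{BHT} A.~H. Barnett, A.~Hassell, and M.~Tacy, \emph{Comparable upper and
lower bounds for boundary values of Neumann eigenfunctions and tight inclusion of
eigenvalues}, Duke Math. J. 167 (2018); arXiv:1512.04165.

\bibitem{BSW} D.~Baskin, E.~A. Spence, and J.~Wunsch, \emph{Sharp high-frequency
estimates for the Helmholtz equation and applications to boundary integral
equations}, SIAM J. Math. Anal. 48 (2016), 229--267; arXiv:1504.01037.

\bibitem{BW} D.~Baskin and J.~Wunsch, \emph{Resolvent estimates and local decay
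of waves on conic manifolds}, J. Differential Geom. 95 (2013), 183--214.

\bibitem{CM} S.~N. Chandler-Wilde and P.~Monk, \emph{Wave-number-explicit bounds
in time-harmonic scattering}, SIAM J. Math. Anal. 39 (2008), 1428--1455.

\bibitem{CSGS} S.~N. Chandler-Wilde, E.~A. Spence, A.~Gibbs, and V.~P.
Smyshlyaev, \emph{High-frequency bounds for the Helmholtz equation under
parabolic trapping and applications in numerical analysis}, SIAM J. Math. Anal.
52 (2020), 845--893.

\bibitem{CF} P.~Cummings and X.~Feng, \emph{Sharp regularity coefficient
estimates for complex-valued acoustic and elastic Helmholtz equations}, Math.
Models Methods Appl. Sci. 16 (2006), 139--160.

\bibitem{GMS} J.~Galkowski, P.~Marchand, and E.~A. Spence, \emph{High-frequency
estimates on boundary integral operators for the Helmholtz exterior Neumann
problem}, arXiv:2109.06017.

\bibitem{HL} T.~Harg\'e and G.~Lebeau, \emph{Diffraction par un convexe}, Invent.
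Math. 118 (1994), 161--196.

\bibitem{Jin} L.~Jin, \emph{Resonance-free region in scattering by a strictly
convex obstacle}, Ark. Mat. 52 (2014); arXiv:1208.5511.

\bibitem{LV} E.~Lakshtanov and B.~Vainberg, \emph{A priori estimates for high
frequency scattering by obstacles of arbitrary shape}, Comm. Partial Differential
Equations 37 (2012); arXiv:1011.5261.

\bibitem{LLT} I.~Lasiecka, J.-L. Lions, and R.~Triggiani, \emph{Non homogeneous
boundary value problems for second order hyperbolic operators}, J. Math. Pures
Appl. 65 (1986), 149--192.

\bibitem{LT} I.~Lasiecka and R.~Triggiani, \emph{Uniform stabilization of the
wave equation with Dirichlet or Neumann feedback control without geometrical
conditions}, Appl. Math. Optim. 25 (1992), 189--224.

\bibitem{LS} M.~Lassas and E.~Somersalo, \emph{Analysis of the PML equations in
general convex geometry}, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001),
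1183--1207.

\bibitem{Mc} W.~McLean, \emph{Strongly elliptic systems and boundary integral
equations}, Cambridge University Press, 2000.

\bibitem{Me} J.~M. Melenk, \emph{On generalized finite element methods}, Ph.D.
thesis, University of Maryland, 1995.

\bibitem{MS} R.~B. Melrose and J.~Sj\"ostrand, \emph{Singularities of boundary
value problems I, II}, Comm. Pure Appl. Math. 31 (1978), 593--617, and 35 (1982),
129--168.

\bibitem{MoSp} A.~Moiola and E.~A. Spence, \emph{Is the Helmholtz equation really
sign-indefinite?}, SIAM Rev. 56 (2014), 274--312.

\bibitem{ML} C.~S. Morawetz and D.~Ludwig, \emph{An inequality for the reduced
wave operator and the justification of geometrical optics}, Comm. Pure Appl.
Math. 21 (1968), 187--203.

\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski, \emph{The complex scaling method for
scattering by strictly convex obstacles}, Ark. Mat. 33 (1995), 135--172.

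\bibitem{Sp} E.~A. Spence, \emph{Wavenumber-explicit bounds in time-harmonic
acoustic scattering}, SIAM J. Math. Anal. 46 (2014), 2987--3024.

\bibitem{Ta} D.~Tataru, \emph{On the regularity of boundary traces for the wave
equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998), 185--206.

\bibitem{Va} B.~R. Vainberg, \emph{On the short wave asymptotic behaviour of
solutions of stationary problems and the asymptotic behaviour as $t\to\infty$ of
solutions of non-stationary problems}, Russian Math. Surveys 30 (1975), no.~2,
1--58.

\end{thebibliography}

\end{document}
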